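# Online Contracts with Preemption: Beyond One Half and Beyond Additive Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavi, Shachnai and Talgam-Cohen introduced online multi-agent contracts with adversarial arrivals and preemption. They gave a $1/2$-competitive algorithm for additive rewards, claimed that $1/2$ is optimal, and left submodular rewards open. We give a $0.65$-competitive algorithm for additive rewards, which disproves the optimality claim, and we replace that claim by an upper bound of $e/(e+1)$. For monotone submodular rewards we give the first constant competitive ratio, $8/87>1/11$. We also show that no algorithm achieves $0.44$ for submodular rewards, so they are strictly harder than additive ones.

## 1. Introduction

### 1.1 The model

We use the online multi-agent contract (OMAC) model of [1]. Agents $1,2,\dots$ arrive one at a time, and the sequence may stop at any moment. Agent $i$ has a cost $c_i\ge0$. A monotone set function $f$ with $f(\emptyset)=0$ gives the reward of a team. The total share paid to a team $S$ and the principal's utility are
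$$\alpha(S)=\sum_{i\in S}\frac{c_i}{f(S)-f(S\setminus\{i\})},\qquad g(S)=(1-\alpha(S))f(S).$$
Here $0/0=0$, and $g(S)=-\infty$ if some member has positive cost and zero marginal contribution.

At time $t$ the algorithm knows $c_1,\dots,c_t$ and can evaluate $f$ on subsets of $[t]$. It chooses a team $S_t\subseteq S_{t-1}\cup\{t\}$, where $S_0=\emptyset$. Thus dismissal is free but permanent. Let $\mathrm{OPT}_t=\max_{T\subseteq[t]}g(T)$. A randomized algorithm is *$\rho$-competitive* if $\mathbb E[g(S_t)]\ge\rho\,\mathrm{OPT}_t$ for every fixed input and every $t$.

Throughout, let
$$H_t=\max\Bigl\{0,\ \max_{i\le t}\bigl(f(\{i\})-c_i\bigr)\Bigr\},\qquad H_0=0.$$
Keeping the best single agent seen so far, or nobody if none is profitable, earns $H_t$.

### 1.2 Previous results

For additive $f$, the best known ratio is $1/2$, due to Lavi, Shachnai and Talgam-Cohen [1, Theorem 4.1 and Corollary 4.2]. Their Theorem 5.2 states that no randomized algorithm does better. They also rule out a constant ratio for deterministic algorithms, and for randomized algorithms with XOS rewards. They pose the submodular case as an open problem.

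Dütting, Feldman, Gal-Tzur and Kesselheim [2] obtain the ratio $1/174$ for submodular rewards in a different, Bayesian model. There, offers are irrevocable, but $f$, the costs and the agents' independent arrival probabilities are known in advance. Their prices depend on this information, so their result does not apply to OMAC. I know of no earlier constant ratio for submodular OMAC.

### 1.3 New results

**Theorem 1 (additive rewards).**

(a) There is a randomized $0.65$-competitive algorithm.

(b) No randomized algorithm has ratio greater than $e/(e+1)\approx0.731$.

**Theorem 2 (monotone submodular rewards).**

(a) There is a deterministic algorithm that satisfies $\mathrm{OPT}_t\le\frac{39}{4}g(S_t)+\frac98H_t$ at all times. Consequently there is a randomized $8/87$-competitive algorithm.

(b) No randomized algorithm has ratio greater than $0.438$, even for weighted coverage functions and identical costs.

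Both randomized algorithms make one random choice at the start. They then use polynomially many arithmetic operations and value queries. The upper bounds hold regardless of running time. The exact optimal ratios remain open.

### 1.4 The claimed upper bound of 1/2

Theorem 1(a) contradicts [1, Theorem 5.2], so we first locate the error in that proof. Its instance has one agent of share $1-\varepsilon^2$, followed by up to $1/(2\varepsilon^2)$ identical small agents of share $\varepsilon^2$. The proof considers the first time at which the expected number of small agents held exceeds one. It then uses this expectation within the case where the first agent is retained. But retention is a random event, and the runs that retain the first agent may hold no small agents at all.

In fact, the ratio $2/3$ is achievable on every prefix of that instance. Let $H$ be the utility of the first agent and $L_j$ the utility of $j$ small agents. The sequence $L_j$ is increasing and subadditive, and the optimum is $\max\{H,L_j\}$. Choose uniformly among three rules:

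1. Keep the first agent.
2. Hire exactly the small agents.
3. Keep the first agent while $L_j<H$. Once $L_j\ge H$, dismiss it and hire the current small agent and all later ones.

If $L_j<H$, the three utilities sum to at least $2H$. Otherwise they sum to at least $H+L_j+(L_j-H)=2L_j$.

Our additive algorithm extends the third rule to arbitrary inputs.

## 2. Additive rewards: proof of Theorem 1(a)

Let $v_i=f(\{i\})$. An agent with $v_i\le c_i$ is never needed in an optimal team, so we reject and ignore such agents. For the others, define
$$a_i=\frac{c_i}{v_i}\in[0,1),\qquad y_i=(1-a_i)v_i>0,\qquad u_i=\min\{v_i,2y_i\}.$$
Writing $a(S)$ and $v(S)$ for sums over $S$, we have $g(S)=(1-a(S))v(S)$ and $H_t=\max_{i\le t}y_i$. The truncated value $u_i$ equals $v_i$ if $a_i\le1/2$, and equals $2y_i$ otherwise. In both cases $u_i\le2H_t$ for $i\le t$.

The algorithm tracks a deterministic fractional solution. A random threshold decides when to follow this solution and when to hold the best single agent.

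### 2.1 The fractional solution

For $z\in[0,1]^t$, put
$$A(z)=\sum_i a_iz_i,\qquad U(z)=\sum_i u_iz_i,\qquad G(z)=(1-A(z))U(z).$$
Vectors are padded with zeros when necessary.

Order $[t]$ by nonincreasing $u_i/a_i$, with $u_i/0=\infty$ and ties broken by arrival time. Start from $z=0$ and process the agents in this order. Raise $z_i$ continuously as long as $z_i<1$ and
$$u_i(1-A(z))>a_i\bigl(U(z)+2H_t\bigr).$$
Stop at the first coordinate that does not reach $1$, or when all agents have been processed. Call the result $z^t$. It has at most one fractional coordinate, and $A(z^t)<1$.

Without the truncation and the term $2H_t$, this is a fractional form of the balance-point rule of [1]. The two changes will let us round up without loss.

Define
$$C_t=G(z^t),\qquad C_0=0,\qquad \kappa_t=\frac{U(z^t)+2H_t}{1-A(z^t)}.$$
The ordering and the stopping rule give, for $i\le t$,
$$z_i^t>0\ \Rightarrow\ u_i\ge\kappa_ta_i,\qquad\quad z_i^t<1\ \Rightarrow\ u_i\le\kappa_ta_i. \tag{1}$$
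In particular, $z^t$ maximizes $U(z)-\kappa_tA(z)$ over $[0,1]^t$.

**Lemma 3.**

(i) If $i\le s\le t$, then $z_i^t\le z_i^s$.

(ii) If $H_t=H_{t-1}$, then $C_t\ge C_{t-1}$.

*Proof.* (i) Let $A_i$ and $U_i$ be the sums of $a_j$ and $u_j$ over the agents of $[t]$ that precede $i$ in the order. Along the process, $(U+2H_t)/(1-A)$ strictly increases and the ratios $u_j/a_j$ do not increase. Hence, for $\zeta\in(0,1]$, we have $z_i^t\ge\zeta$ if and only if
$$u_i(1-A_i-\zeta a_i)\ge a_i(U_i+\zeta u_i+2H_t).$$
The quantities $A_i$, $U_i$ and $H_t$ are nondecreasing in $t$, so this condition only gets harder to satisfy.

(ii) Write $(A,U,\kappa)$ for the values at time $t-1$ and $(A',U',\kappa')$ for those at time $t$. Let $H=H_t=H_{t-1}$.

First, $\kappa'\ge\kappa$. Otherwise (1) shows that $z_i^t=1$ whenever $z_i^{t-1}>0$. Then $z^t\ge z^{t-1}$, which gives $\kappa'\ge\kappa$, a contradiction.

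If $A'\le A$, then $U'=\kappa'(1-A')-2H\ge U$, so $C_t\ge C_{t-1}$. If $\delta=A'-A>0$, the maximizing property of $z^t$ gives $U\le U'-\kappa'\delta$. Therefore
$$C_{t-1}\le(1-A'+\delta)(U'-\kappa'\delta)=C_t-2H\delta-\kappa'\delta^2\le C_t.\qquad\square$$

For $0\le s<t$, let
$$R_{s,t}=\{i: s<i\le t,\ z_i^t>0\}.$$
This is the team obtained by following the fractional solution from time $s+1$ onward and rounding up.

**Lemma 4.** $g(R_{s,t})\ge C_t-C_s$.

*Proof.* If $0\le z\le z^t$ and $z_i^t>0$, then (1) gives
$$\partial_iG(z)=u_i(1-A(z))-a_iU(z)\ \ge\ u_i(1-A(z^t))-a_iU(z^t)\ \ge\ 2a_iH_t. \tag{2}$$
So, for every $t$, the function $G$ is nondecreasing on the box $[0,z^t]$.

Write $z^t=z'+z''$, where $z'$ is supported on $[s]$ and $z''$ on $[t]\setminus[s]$. Lemma 3(i) gives $z'\le z^s$, hence $G(z')\le C_s$. Also
$$C_t=G(z')+G(z'')-A(z')U(z'')-A(z'')U(z')\le G(z')+G(z'').$$
Thus $G(z'')\ge C_t-C_s$.

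If $z''$ has a fractional coordinate $i$, raise it to $1$. This is an increase of some $\delta\le1$. By (2), $G$ changes by
$$\delta\,\partial_iG(z'')-\delta^2a_iu_i\ge\delta a_i(2H_t-u_i)\ge0.$$
With $R=R_{s,t}$, we get $G(\mathbf 1_R)\ge G(z'')\ge0$. In particular $a(R)\le1$. Since $v_i\ge u_i$, it follows that $g(R)\ge G(\mathbf 1_R)\ge C_t-C_s$. $\square$

### 2.2 Bounding the optimum

Define
$$h_1(x)=x+\frac1{x+2},\qquad h_2(x)=1+2\bigl(\sqrt{1+x}-1\bigr)^2.$$
Let $h=\max\{h_1,h_2\}$ on $[0,2]$ and $h=h_1$ on $[2,\infty)$. Both $h_1$ and $h_2$ are convex, and $h_1(2)>h_2(2)$, so $h$ is convex. Moreover $h(0)=1$, and the right derivative $h'$ takes values in $[0,1]$.

**Lemma 5.** $\mathrm{OPT}_t\le H_t\,h(C_t/H_t)$.

*Proof.* Scale rewards and costs so that $H_t=1$. Write $x=C_t$, $\kappa=\kappa_t$, $A=A(z^t)$ and $U=U(z^t)$. By (1),
$$\sigma:=\sum_{i\le t}(u_i-\kappa a_i)^+=U-\kappa A.$$
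The identity $U+2=\kappa(1-A)$ gives
$$\kappa\ge x+2,\qquad 0\le\sigma\le\kappa-2,\qquad \kappa+\sigma=2(U+1).$$
Consequently
$$F:=\frac{(\kappa+\sigma)^2}{4\kappa}=\frac{U(U+2)+1}{\kappa}=x+\frac1\kappa\le h_1(x). \tag{3}$$

Let $T\subseteq[t]$ have $g(T)>0$, so that $a(T)<1$. If every member of $T$ has share at most $1/2$, then $v(T)\le\sigma+\kappa a(T)$. Hence
$$g(T)\le(1-a(T))(\sigma+\kappa a(T))\le F.$$

Otherwise exactly one $j\in T$ has $a_j>1/2$. Put
$$\varepsilon=1-a_j<\tfrac12,\qquad b=a(T\setminus\{j\}),\qquad \sigma'=\sigma-(2y_j-\kappa a_j)^+\in[0,\sigma].$$
Then $v(T\setminus\{j\})\le\sigma'+\kappa b$, and so
$$g(T)\le(\varepsilon-b)(v_j+\sigma'+\kappa b).$$
If $v_j+\sigma'\le\kappa\varepsilon$, the right side is at most $\kappa\varepsilon^2\le\kappa/4\le F$. Otherwise it is decreasing in $b\ge0$, which gives
$$g(T)\le y_j+\varepsilon\sigma'. \tag{4}$$
If $\kappa\ge4$, then (4) yields $g(T)\le\kappa/4+\sigma/2\le F$.

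It remains to treat (4) when $\kappa<4$. In this case $x<2$, so it suffices to prove $g(T)\le h_2(x)$. Put $\eta=1-2/\kappa\ge0$, and note that $\sigma\le\kappa\eta$. We claim that
$$y_j+\varepsilon\sigma'\le1+\eta\sigma. \tag{5}$$
This is immediate if $\varepsilon\le\eta$. If $\varepsilon>\eta$, use $\sigma'\le\sigma-2y_j+\kappa(1-\varepsilon)$ and $y_j\le1$:
$$\begin{aligned}
y_j+\varepsilon\sigma'&\le(1-2\varepsilon)y_j+\varepsilon\bigl(\sigma+\kappa(1-\varepsilon)\bigr)\\
&\le1+\varepsilon\bigl(\sigma-\kappa(\varepsilon-\eta)\bigr)\\
&=1+\eta\sigma+(\varepsilon-\eta)(\sigma-\kappa\varepsilon)\ \le\ 1+\eta\sigma.
\end{aligned}$$
This proves (5).

Finally, use (3), the identity $1/\kappa=(1-\eta)/2$, and the AM–GM inequality twice:
$$x=\frac{(\kappa\eta+\sigma)^2+4(\kappa\eta+\sigma)}{4\kappa}
\ge\eta\sigma+\eta+\frac\sigma\kappa
=\frac{\eta\sigma}2+\eta+\frac\sigma2
\ge\frac{\eta\sigma}2+2\sqrt{\frac{\eta\sigma}2}.$$
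Thus $\sqrt{\eta\sigma/2}\le\sqrt{1+x}-1$, that is, $1+\eta\sigma\le h_2(x)$. $\square$

### 2.3 The algorithm

We choose a random switching threshold, in the spirit of randomized ski rental [3]. Define
$$\gamma=\Bigl(\int_0^\infty e^{-r}h(r)\,dr\Bigr)^{-1},\qquad
P(x)=\gamma\int_0^\infty e^{-r}h'(x+r)\,dr.$$
The function $P$ is continuous and nondecreasing, with values in $[0,\gamma]\subseteq[0,1]$. So there is a random variable $\theta\in[0,\infty]$ with $\Pr[\theta\le x]=P(x)$ for all finite $x\ge0$.

> **Algorithm A.** Draw $\theta$ once. At time $t$:
>
> - *Solo mode.* If $C_t<\theta H_t$, hold only the earliest agent $i$ with $y_i=H_t$.
> - *Team mode.* Otherwise hold $R_{s,t}$, where $s$ is the last time spent in solo mode ($s=0$ if there is none).

**No agent is rehired.** Suppose time $t$ is in solo mode. If $H_t>H_{t-1}$, the required agent is $t$ itself. Otherwise Lemma 3(ii) gives $C_{t-1}\le C_t<\theta H_{t-1}$, so the algorithm held the same agent at time $t-1$.

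Suppose time $t$ is in team mode. If $s=t-1$, then $R_{s,t}\subseteq\{t\}$. Otherwise Lemma 3(i) gives $R_{s,t}\subseteq R_{s,t-1}\cup\{t\}=S_{t-1}\cup\{t\}$.

**Expected utility.** Solo mode earns $H_t$. By Lemma 4, team mode earns at least $C_t-C_s\ge C_t-\theta H_t$. With $x=C_t/H_t$, we obtain
$$\frac{\mathbb E[g(S_t)]}{H_t}\ge\Pr[\theta>x]+\mathbb E[(x-\theta)^+]
=1-P(x)+\int_0^xP(r)\,dr=:\Psi(x).$$
Since $P(x)=\gamma e^x\int_x^\infty e^{-r}h'(r)\,dr$, the function $P$ is locally Lipschitz and $P'=P-\gamma h'$ almost everywhere. Hence $\Psi'=\gamma h'$ almost everywhere. Integration by parts gives $P(0)=\gamma(1/\gamma-1)$, so $\Psi(0)=\gamma=\gamma h(0)$. Therefore $\Psi=\gamma h$, and Lemma 5 yields
$$\mathbb E[g(S_t)]\ge\gamma\,\mathrm{OPT}_t.$$

**The constant.** By convexity, $h$ lies below the piecewise linear function through
$$(0,1),\quad(\tfrac13,1.048),\quad(\tfrac23,1.17),\quad(1,1.344),\quad(2,2.25),$$
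continued with slope $1$. Its successive slopes are $0.144,\ 0.366,\ 0.522,\ 0.906,\ 1$. Since $\int_0^\infty e^{-r}(r-p)^+dr=e^{-p}$ for $p\ge0$,
$$\frac1\gamma\le1+0.144+0.222e^{-1/3}+0.156e^{-2/3}+0.384e^{-1}+0.094e^{-2}<1.538.$$
Thus $\gamma>0.65$, which proves Theorem 1(a). $\blacksquare$

## 3. Submodular rewards: proof of Theorem 2(a)

Let $f$ be monotone and submodular. Put $w_i=\sqrt{c_i}$ and $w(T)=\sum_{i\in T}w_i$. Prices proportional to $\sqrt{c_i}$, and the inequality behind the next lemma, come from Dütting, Ezra, Feldman and Kesselheim [4]; see also [2].

**Lemma 6.** For every team $T$, $\ g(T)\le f(T)-w(T)^2$.

*Proof.* We may assume that $\alpha(T)$ is finite. Let $m_i=f(T)-f(T\setminus\{i\})$. Submodularity gives $\sum_{i\in T}m_i\le f(T)$. By Cauchy–Schwarz,
$$w(T)^2\le\alpha(T)\sum_{i\in T}m_i\le\alpha(T)f(T).\qquad\square$$

The prices in [2, 4] are scaled using an estimate of the optimal reward, which is not available here. We instead admit an agent when it sufficiently increases the *square root* of the reward. As in Chan et al. [5], the increase is measured against all agents ever admitted, including those since dismissed.

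> **Algorithm B.** Maintain the set $B$ of all agents ever admitted, the team $S\subseteq B$, and $\lambda=\sqrt{f(B)}$. Initially $B=S=\emptyset$. When agent $i$ arrives:
>
> 1. If $\sqrt{f(B\cup\{i\})}\ge\sqrt{f(B)}+\frac32w_i$, add $i$ to $B$ and to $S$, and update $\lambda$.
> 2. While some $j\in S$ has $f(S)-f(S\setminus\{j\})<\lambda w_j$, dismiss one such $j$ from $S$.

Fix a time $t$. Let $B,S,\lambda$ be the values at the end of that step, and let $H=H_t$.

**Lemma 7.** $g(S)\ge\lambda^2/3$.

*Proof.* Summing the admission inequalities gives $w(B)\le2\lambda/3$. If $\lambda=0$, all admitted agents have zero cost and $g(S)=0$. So assume $\lambda>0$.

By submodularity, each admission increases $f(S)$ by at least as much as it increases $f(B)$. Since $\lambda$ never decreases, the dismissal of $j$ reduced $f(S)$ by at most $\lambda w_j$. Hence
$$f(S)\ge\lambda^2-\lambda\,w(B\setminus S).$$
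After step 2, every $j\in S$ has marginal contribution at least $\lambda w_j$. Thus $\alpha(S)\le w(S)/\lambda\le2/3$, and
$$g(S)\ge\lambda^2\Bigl(1-\frac{w(S)}\lambda\Bigr)\Bigl(1-\frac{w(B\setminus S)}\lambda\Bigr)
\ge\lambda^2\Bigl(1-\frac{w(B)}\lambda\Bigr)\ge\frac{\lambda^2}3.\qquad\square$$

**Lemma 8.** $\mathrm{OPT}_t\le\frac{13}4\lambda^2+\frac98H$.

*Proof.* Fix $T\subseteq[t]$. For $i\in T\setminus B$, let $\mu_i=f(B\cup\{i\})-f(B)$. Monotonicity and submodularity give $f(T)\le\lambda^2+\sum_{i\in T\setminus B}\mu_i$.

Each such $i$ failed the admission test against some $B'\subseteq B$. Therefore
$$\mu_i\le f(B'\cup\{i\})-f(B')\le3\lambda w_i+\tfrac94w_i^2. \tag{6}$$
We also have
$$\mu_i\le f(\{i\})\le H+w_i^2. \tag{7}$$

Relabel $T\setminus B$ so that $w_1\ge w_2\ge\cdots$. If it has fewer than two members, append dummy members with $w_i=\mu_i=0$. Put
$$X=\tfrac78w_2+\sum_{i\ge3}w_i.$$
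Bound $\mu_1$ by (7), bound $\mu_2$ by $\frac18$ of (7) plus $\frac78$ of (6), and bound all other $\mu_i$ by (6). Since $w_i\le w_2$ for $i\ge2$, this gives
$$\sum_i\mu_i\le\tfrac98H+w_1^2+\tfrac18w_2^2+3\lambda X+\tfrac94w_2X.$$
Since $w_1\ge w_2$,
$$w(T)^2\ge\bigl(w_1+\tfrac18w_2+X\bigr)^2\ge w_1^2+\tfrac18w_2^2+\tfrac94w_2X+X^2.$$
Lemma 6 now yields
$$g(T)\le\lambda^2+\tfrac98H+3\lambda X-X^2\le\tfrac{13}4\lambda^2+\tfrac98H.\qquad\square$$

Lemmas 7 and 8 give $\mathrm{OPT}_t\le\frac{39}4g(S)+\frac98H_t$. Run Algorithm B with probability $78/87$, and otherwise keep the best single agent. The expected utility is
$$\tfrac{78}{87}g(S)+\tfrac9{87}H_t=\tfrac8{87}\Bigl(\tfrac{39}4g(S)+\tfrac98H_t\Bigr)\ge\tfrac8{87}\mathrm{OPT}_t.$$
This proves Theorem 2(a). $\blacksquare$

## 4. Impossibility results

### 4.1 Proof of Theorem 1(b)

We adapt the $1+1/e$ lower bound of Han, Kawase and Makino [6] for removable online knapsack.

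Fix positive integers $k,M$ and a number $0<\delta<1/M$. Let $p=k/(k+1)$. The first agent has reward $1/\delta$ and share $1-\delta$, so its utility alone is $1$. It is followed by *light* agents, each with reward $1/k$ and share $\delta$. After each arrival, the sequence continues with probability $p$, until at most $M$ light agents have arrived.

A team containing the first agent and a light agent has utility at most $0$. So a team with $\ell\ge1$ light agents has utility at most $\ell/k$, and a team with none has utility at most $1$.

We claim that if an algorithm currently holds $\ell$ light agents, its conditional expected final utility is at most $1+\max\{\ell,1\}/k$. This is clear once $M$ light agents have arrived. At earlier times it follows by backward induction, because $\ell$ grows by at most one per step:
$$\begin{aligned}
\ell=0:&\qquad(1-p)+p\Bigl(1+\frac1k\Bigr)\le1+\frac1k,\\
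\ell\ge1:&\qquad(1-p)\frac\ell k+p\Bigl(1+\frac{\ell+1}k\Bigr)=1+\frac\ell k.
\end{aligned}$$
Every algorithm therefore earns at most $1+1/k$ in expectation.

If $J$ light agents arrive, the optimum is at least $\max\{1,(1-M\delta)J/k\}$. Let $\delta\to0$ and then $M\to\infty$. The expectation of this quantity tends to
$$1+\frac1k\sum_{j>k}p^j=1+p^k.$$
Hence any competitive ratio $\rho$ satisfies $\rho(1+p^k)\le1+1/k$. Letting $k\to\infty$ gives $\rho\le e/(e+1)$. $\blacksquare$

### 4.2 Proof of Theorem 2(b)

We hide one useful agent in each of many rounds, an idea used in [7] and in the XOS construction of [1].

We need Le Cam's inequality [8]: a sum of independent Bernoulli variables with means $p_i$ is within total variation distance $\sum_ip_i^2$ of the Poisson distribution with the same mean.

**The instance.** There are $k$ rounds of $M$ agents each. Every agent has cost $c=1/(3k^2)$. On a finite probability space $(\Omega,\nu)$, take independent events $E_{t,j}$, for $t\in[k]$ and $j\in[M]$, with
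$$\nu(E_{t,j})=p_t:=\frac1{k-t+1}.$$
Choose $j_1,\dots,j_k\in[M]$ independently and uniformly, and call the agents $(t,j_t)$ *good*. Put $D_1=\Omega$ and $D_{t+1}=D_t\setminus E_{t,j_t}$. Agent $(t,j)$ covers the set $D_t\cap E_{t,j}$. The reward $f(S)$ is the measure of the union of the sets covered by $S$.

We have $\nu(D_t)=(k-t+1)/k$, so each agent covers measure $1/k$. The good agents cover the sets $\Omega_t=D_t\setminus D_{t+1}$, which partition $\Omega$. Their team has utility $1-ck^2=2/3$.

**The algorithm misses the good agents.** Consider a $\rho$-competitive algorithm with $\rho>0$. Lemma 6 gives
$$g(S)\le1-\frac{|S|^2}{3k^2}. \tag{8}$$
The algorithm's expected utility is nonnegative on every prefix. Thus its team always satisfies $\mathbb E|S|^2\le3k^2$, and hence $\mathbb E|S|\le2k$.

The restriction of $f$ to rounds $1,\dots,t$ depends only on $j_1,\dots,j_{t-1}$. So the team at the end of round $t$ is independent of $j_t$, and it contains $(t,j_t)$ with probability at most $2k/M$. The final team therefore contains a good agent with probability at most $2k^2/M$.

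**Teams without good agents.** Let $S$ contain no good agent, and suppose $g(S)>0$. Put $m=|S|/k$. By (8), $0<m<2$. Let $N(\omega)$ be the number of members of $S$ that cover $\omega$. Then $f(S)=\nu(N\ge1)$, and the members' marginal contributions sum to $\nu(N=1)$. Cauchy–Schwarz gives
$$\alpha(S)\ge\frac{c|S|^2}{\nu(N=1)}=\frac{m^2}{3\,\nu(N=1)}. \tag{9}$$

The set $\Omega_r$ is determined by the good agents' events. Conditioned on $\Omega_r$, the variable $N$ is therefore a sum of independent Bernoulli variables, with one of mean $p_t$ for each member of $S$ from a round $t\le r$. Let $\mu_r$ be its conditional mean. Then $\frac1k\sum_r\mu_r=m$.

Fewer than $\sqrt k$ indices $r$ have $p_r>1/\sqrt k$. For every other $r$, Le Cam's bound is at most $\mu_r/\sqrt k$, since $p_t\le p_r$ for $t\le r$. Consequently the law of $N$ is within total variation distance $(1+m)/\sqrt k\le\delta:=3/\sqrt k$ of the uniform mixture of the laws $\mathrm{Poisson}(\mu_r)$.

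Let $\psi(x)=xe^{-x}$ for $0\le x\le1$, and $\psi(x)=1/e$ for $x\ge1$. This function is concave and is at least $xe^{-x}$. Jensen's inequality gives
$$f(S)\le1-e^{-m}+\delta,\qquad \nu(N=1)\le\psi(m)+\delta.$$
Combine these bounds with (9). Since $m/\psi(m)\le2e$ on $(0,2]$, we obtain, uniformly in $m$,
$$g(S)\le\varphi(m)+O(\delta),\qquad\text{where }\ \varphi(m)=(1-e^{-m})\Bigl(1-\frac{m^2}{3\psi(m)}\Bigr).$$

For $m\ge1$ we have $\varphi(m)\le1-e/3<0.1$. On $[0,1]$ the function
$$\varphi(m)=1-e^{-m}-\tfrac13m(e^m-1)$$
is concave. At $m_0=\ln(7/4)=0.5596\ldots$,
$$\varphi(m_0)=\frac37-\frac{m_0}4<0.289,\qquad
\varphi'(m_0)=\frac9{28}-\frac{7m_0}{12}\in(-0.0051,\,0).$$
The tangent at $m_0$ gives $\varphi(m)<0.289+0.0051\cdot0.56<0.292$ on $[0,1]$.

**Conclusion.** Every team has utility at most $1$. Averaging over the random instance, we get
$$\tfrac23\rho\le0.292+O(1/\sqrt k)+2k^2/M.$$
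Take $M=k^3$ and let $k\to\infty$. This gives $\rho\le0.438$. $\blacksquare$
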